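\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\of}{\overline{f}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oT}{\overline{T}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{assumption}{Assumption}

\begin{document}
\mainmatter

\title{The Optimal Horizon of Adaptation \\ to the Lipschitz Constant in Bandit Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study stochastic bandits on $[0,1]^d$ whose mean-payoff function has an unknown
Lipschitz constant $L$. Bubeck, Stoltz and Yu showed that if the Hessians are bounded by $M$,
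the minimax regret $L^{d/(d+2)}\,T^{(d+1)/(d+2)}$ can be achieved once the horizon $T$ is large
in terms of $M/L$. They asked whether this dependency on $M$ is an artifact.
We determine it up to constant factors. With $\rho = 1+M/L$, adaptation starts at a horizon of order
$\rho^{d+3}/L^2$ if $L^2 \leq \rho$, and of order
$\bigl(\rho^{d+2} L^{-2} \ln (eL^2/\rho)\bigr)^{(d+2)/(d+1)}$ otherwise.
A single strategy attains these horizons for all $L$ and $M$, and no strategy that is adaptive on
very smooth environments can start earlier. We also obtain the optimal exponent of the
additive term in their bound; for $d=1$ it is $13/6$, in place of any number above $9/2$.
Finally, with no assumption on the Hessians, a second strategy has regret
$o\bigl(T^{(d+1)/(d+2)}\bigr)$ on every fixed Lipschitz environment.
\end{abstract}

\section{Introduction}

In a continuum-armed bandit problem, a player repeatedly picks a point of $[0,1]^d$ and
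receives a noisy evaluation of an unknown function $f$ at that point. The regret is the expected loss with respect to
playing a maximizer of $f$ at all rounds~\cite{Agr95,Kle04,KSU19,HOO}.
When $f$ is $L$--Lipschitz and $L$ is known, the minimax regret over $T$ rounds is, for $T$ large enough, of order
\[
\varphi(L,T) = L^{d/(d+2)}\,T^{(d+1)/(d+2)}\,.
\]
This paper is about the number of rounds needed to reach the same performance when $L$ is unknown.
\smallskip

\noindent
\textbf{Adaptation under a bound on the Hessians.}
Bubeck, Stoltz and Yu~\cite{BSY} considered the class $\cF_{L,M}$ of environments with Lipschitz constant $L$
and Hessians bounded by $M$. Their strategy knows neither parameter, and their main theorem bounds its regret by
\begin{equation}
\label{eq:BSY}
\max \Bigl\{ (1+8M/L)^{\beta}, \ \bigl(9+o(1)\bigr)\,\varphi(L,T) \Bigr\}
\quad \mbox{for any chosen } \beta > d+3+\frac{1}{d+1}\,.
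\end{equation}
The first term accounts for the horizons below $(1+8M/L)^\beta$. The bound has to be read for $L$ bounded
away from $0$, say $L \geq 1$; see Remark~\ref{rk:small}. These authors suggested that the restriction
to $\cF_{L,M}$ and the dependency on $M$ could come from their analysis only.
Their condition on $M/L$ is still the one used in recent work~\cite{PZC26}.
\smallskip

\noindent
\textbf{The cost of adaptation without such a bound.}
It has since been shown that some restriction is necessary. Locatelli and Carpentier~\cite{LC18}
ruled out adaptation to a H{\"o}lder exponent, and Hadiji~\cite{Had19} found the achievable trade-offs up to a
factor $(\ln T)^{3/2}$. Krishnamurthy et al.~\cite{KLSZ} proved that for $d=1$ and an unknown $L \geq 1$,
the rate $L^{1/3}T^{2/3}$ must be replaced by $L^{1/2}T^{2/3}$, which they achieve up to logarithmic factors.
In the other direction, rates faster in $T$ are available on a fixed ball of twice differentiable
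functions~\cite{LWS21}. These results do not say for which $L$, $M$ and $T$ the regret $\varphi(L,T)$
can be obtained adaptively.
\smallskip

\noindent
\textbf{Our contributions.}
Let $\rho = 1+M/L$, and let $\lambda \in [0,1]$ be a known lower bound on $L$. The value $\lambda = 0$ means no prior
knowledge, and $\lambda = 1$ is the range of~\eqref{eq:BSY}. We prove that the horizon from which adaptation is
possible is of order
\begin{equation}
\label{eq:horizon}
T_\lambda(L,M) =
\begin{cases}
\displaystyle \min \left\{ \frac{\rho^{d+3}}{L^2}, \ \frac{\rho^{d+2}}{\lambda^2} \right\} & \mbox{if } L^2 \leq \rho\,, \\[4mm]
\displaystyle \left( \frac{\rho^{d+2}}{L^2} \, \ln \frac{eL^2}{\rho} \right)^{\! (d+2)/(d+1)} \ & \mbox{if } L^2 > \rho\,,
\end{cases}
\end{equation}
where $1/0 = +\infty$. The upper bound (Theorem~\ref{th:main}) holds for all $L \geq \lambda$ and all $M$, with an arbitrarily small
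constant in front of $\varphi(L,T)$. The lower bound (Theorem~\ref{th:LB}) matches it, including the logarithm.
It follows that the best exponent in a bound of the form~\eqref{eq:BSY} is exactly $d+1+d/(2d+4)$
(Corollary~\ref{cor:add}). In contrast to~\cite{BSY}, we do not make the dependency of the constants on $d$ explicit.

Two further results need no assumption on the Hessians. Corollary~\ref{cor:ind} removes the logarithmic factors from
the upper bounds of~\cite{Had19,KLSZ} in the stochastic, non-contextual setting. Theorem~\ref{th:point} gives a regret
$o\bigl(T^{(d+1)/(d+2)}\bigr)$ on each fixed Lipschitz environment.
\smallskip

\noindent
\textbf{Links with earlier techniques.}
We keep from~\cite{BSY} the division into two phases and an approximation lemma. (A similar scheme is used
in~\cite{GMW} to adapt to smoothness in contextual bandits.) However, we estimate $L$ from below, and the length of our
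first phase depends on the data. This phase uses Median Elimination~\cite{EMM06}, and its stages go from fine to coarse, as do those
of~\cite{Had19}. The second phase uses shifted indices, as in Lattimore's Unbalanced MOSS~\cite{Lat15}, on arms drawn at
random, as in~\cite{WAM08,ZN20}. The lower bound starts from the hidden-peak argument of~\cite{LC18,Had19,KLSZ}.
We add a second hidden feature, which fixes the Lipschitz constant and lies where exploration is most expensive.
\smallskip

\noindent
\textbf{Outline of the paper.}
Section~\ref{sec:set} gives the setting, states the lower bound, and explains how to play with an underestimate of $L$.
Section~\ref{sec:main} shows how to obtain such an estimate and proves the upper bounds.
The lower bound is proved in the appendix.

\section{Setting and notation}
\label{sec:set}

An environment assigns to each arm $x \in [0,1]^d$ a distribution on $[0,1]$ with mean $f(x)$.
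At round $t$, the player chooses an arm $I_t$, possibly at random, and observes an independent draw from its distribution.
We write $f^\star = \sup f$ and $\Delta(x) = f^\star - f(x)$. The expected regret is
\[
\oR_T = \E \left[ \sum_{t=1}^T \Delta(I_t) \right].
\]
We denote by $\cF_L$ the set of environments for which $f$ is $L$--Lipschitz in the supremum norm. On this set, $\oR_T \leq LT$ for
every strategy. As in~\cite{BSY}, the subset $\cF_{L,M}$, where $L > 0$ and $M \geq 0$, is defined by the following assumption.

\begin{assumption}
{\rm
The function $f$ is twice differentiable, $\max_x \|\nabla f(x)\|_1 = L$, and
$\bigl| y^{\top} H_f(x)\, y \bigr| \leq M \|y\|_\infty^2$ for all $x \in [0,1]^d$ and $y \in \R^d$.
}
\end{assumption}

We write $a \lesssim b$ when $a \leq Cb$ for a constant $C$ depending only on $d$, and $a \asymp b$ when $a \lesssim b \lesssim a$.
A dyadic number is an element of $\{1,2,4,\ldots\}$. The horizon being fixed, we set
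\[
m(L) = \bigl(L^2 T\bigr)^{1/(d+2)}, \qquad \mbox{so that} \qquad
\varphi(L,T) = \frac{LT}{m(L)} = \sqrt{T\,m(L)^d}\,.
\]
Thus $m(L)$ is the number of bins per direction that one would use if $L$ were known.

\subsection{A lower bound on the horizon of adaptation}

The next theorem says that at a horizon of order $T_\lambda(L,M)$, the target regret cannot be met both on $\cF_{L,M}$
and on a certain class of very smooth environments. The strategy may know the horizon and the two classes.

\begin{theorem}
\label{th:LB}
There is a constant $M_0$ depending only on $d$ such that for every $a \geq 1$, there exist $c,C > 0$, depending only on $a$ and $d$,
with the following property. Let $\lambda \in [0,1]$, $L \geq C\lambda$ and $\rho \geq C \max\{1,L\}$. Set
\[
T = \bigl\lceil c\,T_\lambda(L,M) \bigr\rceil \qquad \mbox{and} \qquad
L' = \min \Bigl\{ 1, \ \max \bigl\{ \lambda, \, L/\sqrt{\rho} \bigr\} \Bigr\}\,.
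\]
Then no strategy satisfies both
\[
\sup_{\cF_{L',M_0L'}} \oR_T \leq a\,\varphi(L',T) \qquad \mbox{and} \qquad
\sup_{\cF_{L,M}} \oR_T \leq a\,\varphi(L,T)\,.
\]
\end{theorem}

The parameters of interest always satisfy $L \geq \lambda$ and $\rho \geq 1$, and $\cF_{L,M}$ is empty unless $\rho \geq L/30$
(Lemma~\ref{lm:approx}). So the conditions of the theorem only ask to stay a constant factor away from the boundary of the range.

Here is the intuition for the value $\rho^{d+3}/L^2$. The slope $L$ may be visible only on a dip of width $1/\rho$ and depth
$L/\rho$, and finding this dip takes $\rho^{d+2}/L^2$ pulls. A strategy that is efficient when $m(L')$ is slightly below $\rho$
can spend only about $T/\rho$ rounds among the bad arms, where the dip may lie.

\begin{remark}
\label{rk:small}
Take $\lambda = 0$, fix $\rho \geq C$, and let $L \to 0$. Then $\varphi(L,T)$ and $\varphi(L',T)$ both tend to infinity.
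Hence no bound like~\eqref{eq:BSY}, whose first term depends only on $M/L$, can hold for all $L > 0$.
\end{remark}

\subsection{How to play when only an underestimate of $L$ is known}

Let $\pi$ be the distribution on $[0,1]^d$ with independent coordinates, each of which is $0$, is $1$, or is uniform on $[0,1]$,
with probability $1/3$ for each case. The atoms will take care of maxima on the boundary. Let $p(\eps) = \pi\{\Delta \leq \eps\}$.

The strategy $\mathrm{IND}(B,K)$ takes a real number $B > 0$ and an integer $K \geq 1$. It draws $X_1,\ldots,X_K$
independently from $\pi$ and sets $e_i = i/B$. When $X_i$ has been pulled $s$ times, with average reward $\wh\mu_{i,s}$, its index is
\[
U_{i,s} = \wh\mu_{i,s} + e_i^{-1/3} s^{-2/3} - e_i\,, \qquad U_{i,0} = +\infty\,.
\]
At each round, an arm with the largest index is pulled. We write $\mathrm{IND}(B)$ when $K = \lceil B \rceil$.
With fixed arms, such linearly growing shifts cost a factor $\ln K$, see~\cite{Lat15}. This factor disappears here because the gaps
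of the $X_i$ are identically distributed.

\begin{lemma}
\label{lm:ind}
For every environment and every $\eps \geq 0$ with $p = p(\eps) > 0$, the strategy $\mathrm{IND}(B,K)$ satisfies
\[
\oR_T \leq 2T \left( \eps + \frac{5}{pB} + \ind_{\{K < B\}} (1-p)^K \right) + K
+ 20B \int_{\{\Delta > 0\}} \sqrt{\frac{2K}{2K+B\Delta}} \, \mathrm{d}\pi\,.
\]
In particular, $\mathrm{IND}(B)$ satisfies $\oR_T \leq 22B + 2T\eps + 11\,T/(pB)$.
\end{lemma}

\begin{proof}
We first work conditionally on the $X_i$, and write $\Delta_i = \Delta(X_i)$. Let
\[
W_i = \sup_{s \geq 1} \Bigl( f(X_i) - \wh\mu_{i,s} - e_i^{-1/3} s^{-2/3} \Bigr)_+
\qquad \mbox{and} \qquad z_r = e_i^{-2/3}\,2^{-r/3}\,.
\]
Hoeffding's maximal inequality on each block $2^r \leq s < 2^{r+1}$ gives, for $y > 0$,
\[
\P(W_i > y) \leq \sum_{r \geq 0} \exp \Bigl( - 2^{-r} \bigl( 2^r y + e_i^{-1/3}2^{r/3} \bigr)^2 \Bigr)
\leq \sum_{r \geq 0} \exp \bigl( -2^r y^2 - z_r \bigr)\,.
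\]
We integrate over $y$ and bound the resulting unimodal sum by its integral plus its maximum:
\[
\E[W_i] \leq \Gamma(3/2)\, e_i \sum_{r \geq 0} z_r^{3/2} e^{-z_r}
\leq \Gamma(3/2)\, e_i \left( \frac{3\,\Gamma(3/2)}{\ln 2} + \Bigl(\frac{3}{2e}\Bigr)^{3/2} \right) \leq 4e_i\,.
\]
Set $G = \min_i (\Delta_i + e_i + W_i)$, so that $\E[G] \leq \min_i (\Delta_i + 5e_i)$.
At every round, the largest index is at least $f^\star - G$.

The arms with $\Delta_i \leq 2G$ contribute at most $2TG$ to the regret, and the first pulls contribute at most $K$.
If $\Delta_i > 2G$ and $X_i$ is pulled again after $s \geq 1$ pulls, then
\[
\wh\mu_{i,s} - f(X_i) + e_i^{-1/3}s^{-2/3} > y_i\,, \qquad \mbox{where } y_i = e_i + \Delta_i/2\,.
\]
Either the deviation or the bonus then exceeds $y_i/2$. The expected number of such $s$ is therefore at most
\[
e_i^{-1/2} (2/y_i)^{3/2} + \sum_{s \geq 1} e^{-s y_i^2/2} \leq 5\,e_i^{-1/2} y_i^{-3/2}\,.
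\]

We now integrate over the $X_i$. All the $\Delta_i$ have the same law, and for each fixed value $\Delta > 0$,
\[
\sum_{i=1}^K \frac{5\Delta}{e_i^{1/2}(e_i+\Delta/2)^{3/2}}
\leq B \int_0^{K/B} \!\! \frac{5\Delta \, \mathrm{d}u}{u^{1/2}(u+\Delta/2)^{3/2}} = 20B \sqrt{\frac{2K}{2K+B\Delta}}\,.
\]
To bound $\E[G]$, extend $(X_i)$ to an infinite sequence and let $J$ be the first $i$ with $\Delta_i \leq \eps$; then $\E[J] = 1/p$.
If $J \leq K$, we have $\min_{i \leq K} (\Delta_i+5e_i) \leq \eps + 5J/B$. The event $J > K$ has probability $(1-p)^K$. On it, the minimum is at most
$1+5/B$, which is at most $\ind_{\{K<B\}} + 5J/B$. This proves the first bound.
The second one follows since $\lceil B \rceil \leq B+1$ and $1 \leq B + T/(pB)$.
\qed
\end{proof}

\begin{corollary}
\label{cor:ind}
The strategy $\mathrm{IND}(B)$ has the following guarantees.
\begin{enumerate}
\item If $\Delta(x) \leq L \|x-x^\star\|_\infty^\alpha$ for all $x$, for some $x^\star \in [0,1]^d$ and $\alpha > 0$, then for all $r \in (0,1]$,
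\[
\oR_T \leq 22B + 2TLr^\alpha + 11 \cdot 3^d \, \frac{T}{Br^d}\,.
\]
\item If $f \in \cF_{L,M}$ and $B = \theta\,\varphi(L',T)$, with $\theta \in (0,1]$ and $L,L' \geq T^{-1/2}$, then
\[
\oR_T \lesssim \theta\,\varphi(L',T) + \frac{\varphi(L,T)}{\theta} \left( \frac{\rho}{m(L')} \right)^{\! d/(d+2)}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $x^\star$ be a maximizer (the given one in the first case). Consider the arms $x$ such that $\|x-x^\star\|_\infty \leq r$ and $x_i = x^\star_i$ whenever
$x_i^\star \in \{0,1\}$. They have $\pi$--measure at least $(r/3)^d$, which gives the first claim.

If $f \in \cF_{L,M}$, these arms satisfy $\nabla f(x^\star) \cdot (x-x^\star) = 0$, so that $\Delta(x) \leq Mr^2/2$ by Taylor's theorem.
Hence $\oR_T \lesssim B + TL\rho r^2 + T/(Br^d)$. Put $z = \bigl(\rho/m(L')\bigr)^{d/(d+2)}$ and
$r^2 = z/\bigl(\rho\,m(L)\bigr)$. Then $r \leq 1$, because $m(L)$ and $m(L')$ are at least $1$. The last two terms equal
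$z\,\varphi(L,T)$ and $z\,\varphi(L,T)/\theta$.
\qed
\end{proof}

When $LB \geq 1$, the choice $r = (LB)^{-1/(d+\alpha)}$ in the first claim yields
\[
\oR_T \lesssim B + T\,L^{d/(d+\alpha)} B^{-\alpha/(d+\alpha)}\,.
\]
For $d=1$, this is the upper bound of~\cite{Had19} without its factor $(\log_2 B)^{3/2}$, and it matches the lower bound given there.
The second claim shows that we need not estimate $L$ accurately. Any underestimate $L'$ for which $m(L')$ is large compared with $\rho$ will do.

\section{Reaching the optimal horizon without knowing $L$ or $M$}
\label{sec:main}

\subsection{Some preliminary approximation and estimation results}

Cut $[0,1]^d$ into $q^d$ regular bins, indexed by $b \in \{0,\ldots,q-1\}^d$, and let $\of_q(b)$ be the average of $f$ over bin $b$.
We consider two families of ordered pairs $(b,b')$. The first consists of the pairs with $\|b-b'\|_\infty \leq 1$, and the second of the pairs with
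$b = 0$ or $b' = 0$. Each has at most $(3q)^d$ elements. The value of a pair is $\of_q(b) - \of_q(b')$, and
$D_q^1, D_q^2 \in [0,1]$ denote the largest values in the two families. The first quantity measures the slope of $f$.
The second measures the oscillation $V = f^\star - \min f$, which bounds the cost of one round of exploration.

\begin{lemma}
\label{lm:approx}
If $f \in \cF_L$, then $qD_q^1 \leq L$ and $V/2 - L/q \leq D_q^2 \leq V \leq L$.
If $f \in \cF_{L,M}$, then $qD_q^1 \geq L/2$ for all $q \geq 14\rho$; in particular, $L \leq 30\rho$.
\end{lemma}

\begin{proof}
The upper bounds follow from the Lipschitz property. Since $f$ is within $L/q$ of its average on each bin,
$V \leq \max \of_q - \min \of_q + 2L/q \leq 2D_q^2 + 2L/q$.
Next, Lemma~1 of~\cite{BSY} states that for $f \in \cF_{L,M}$ and $q \geq 3$,
\[
q \max_{b \in \{1,\ldots,q-2\}^d} \ \max_{s \in \{-1,1\}^d} \bigl| \of_q(b) - \of_q(b+s) \bigr| \geq L - \frac{7M}{q}\,.
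\]
The left-hand side is at most $qD_q^1$. The last claim follows with $q = \lceil 14\rho \rceil$.
\qed
\end{proof}

We now estimate these quantities at all scales at once. A union bound over the bins would cost a logarithmic factor, which we avoid with
Median Elimination~\cite{EMM06}. Given $P$ distributions on $[-1,1]$, an accuracy $\eps \leq 1$ and $\delta \leq 1/2$, this algorithm draws at most
$O\bigl(P\eps^{-2}\ln(1/\delta)\bigr)$ samples. With probability at least $1-\delta$, it returns a distribution whose mean is within $\eps$ of the largest one.

\begin{lemma}
\label{lm:est}
Let $k$ be dyadic and $n > 0$. There is a procedure $\mathrm{EST}(k,n)$ that makes $\lesssim n$ pulls and returns estimates
$\wh D_q^1, \wh D_q^2$ for all dyadic $q \geq k$, finitely many of them nonzero, with the following property.
If $q = 2^{j-1}k$ and $h = \sqrt{jq^d/n}$, then for $i \in \{1,2\}$,
\[
\P \bigl( \wh D_q^i < D_q^i - h \bigr) \leq 8^{-j}
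\qquad \mbox{and} \qquad
\E \Bigl[ \bigl( \wh D_q^i - D_q^i \bigr)_+ \Bigr] \leq h\,(2q)^{-(d+5)}\,.
\]
\end{lemma}

\begin{proof}
At the scales with $h > 1$ we return $0$, and both claims hold. If there is no other scale, no arm is pulled.
Otherwise, let $\overline{q}$ be the largest dyadic number with $\overline{q}^{\,d} \leq n$, and pull $E$ independent uniform arms in each bin of scale
$\overline{q}$. Here $E$ depends only on $d$. This sample is shared by all scales. For each scale with $h \leq 1$ and each family,
of size $P$ and largest value $D$, we then take three steps.
\smallskip

\emph{Screening.} A bin of scale $q$ contains $E(\overline{q}/q)^d \geq E\,2^{-d}j/h^2$ independent rewards, whose average has expectation $\of_q(b)$.
Call a pair inaccurate if its empirical value errs by more than $h/8$. By Hoeffding's inequality, for $E$ large enough, each pair is inaccurate with
probability at most $72^{-j}$. Keep the $P' = \lceil 2^{-j}P \rceil$ pairs with the largest empirical values.

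Fix a pair of value $D$. By Markov's inequality, outside an event of probability $(1+2^j)\,72^{-j} \leq 8^{-j}/3$, this pair is accurate and
fewer than $P'$ pairs are inaccurate. In that case, either the fixed pair is kept, or an accurate pair with at least the same empirical value is.
So some kept pair has value at least $D - h/4$.
\smallskip

\emph{Selection.} To sample a pair, pull a uniform arm in each of its two bins and subtract the rewards.
Run Median Elimination on the kept pairs, with fresh samples, $\eps = h/4$ and $\delta = 8^{-j}/3$.
Since $q^d \geq 2^{j-1}$, we have $P' \lesssim 2^{-j}q^d$. This step thus takes $\lesssim P'j/h^2 \lesssim 2^{-j}n$ pulls.
\smallskip

\emph{Evaluation.} Sample the selected pair $s = \bigl\lceil 32(d+5)h^{-2}\ln(2q) \bigr\rceil$ more times, and let $\wh D$ be the average minus $h/4$.
This takes $\lesssim n\,q^{-d}\ln(2q)$ pulls. The average falls short of its expectation by more than $h/4$ with probability at most
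$e^{-sh^2/32} \leq (2q)^{-(d+5)} \leq 8^{-j}/3$.
\smallskip

Adding the four losses $h/4$ and the three failure probabilities proves the first claim.
The selected pair has value at most $D$, so that
\[
\E \Bigl[ \bigl(\wh D - D\bigr)_+ \Bigr] \leq \int_0^\infty e^{-s(h/4+y)^2/2} \, \mathrm{d}y \leq \frac{4}{sh}\,e^{-sh^2/32} \leq h\,(2q)^{-(d+5)}\,.
\]
Finally, the numbers of pulls sum over $j$ to $\lesssim n$.
\qed
\end{proof}

\subsection{A strategy in two phases}

The strategy is given in Figure~\ref{fig:strat}. The budgets of its exploration stages double, and it stops exploring once it has
spent about $\theta T/m(\wt L)$ rounds, where $\wt L$ is its current estimate. We call stages the dyadic numbers $k \leq T^{1/(d+2)}$, and we set
$m_0 = \max\{1, m(\lambda)\}$. The stopping condition always holds at a stage $k \leq m_0$.

\begin{figure}[t]
\rule{\linewidth}{.5pt}
{\small
\emph{Parameters}: the horizon $T$, a lower bound $\lambda \in [0,1]$ on $L$, and $\theta \in (0,1]$.
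\medskip

\emph{Pure exploration phase}: \smallskip \\
For the dyadic numbers $k \leq T^{1/(d+2)}$, in decreasing order:
\begin{enumerate}
\item Run $\mathrm{EST}(k,n_k)$ on fresh samples, with $n_k = \theta T/k$.
\item Set $\displaystyle \wh L_k = \max_{q \geq k} \, \max \bigl\{ q\wh D_q^1, \, \wh D_q^2 \bigr\}$ and
$\wt L_k = \max \bigl\{ \wh L_k, \, \lambda, \, T^{-1/2} \bigr\}$.
\item If $m\bigl(\wt L_k\bigr) \geq k$, set $\wt L = \wt L_k$ and end the phase.
\end{enumerate}

\emph{Exploration--exploitation phase}: \smallskip \\
Run $\mathrm{IND}(B)$ with $B = \theta\,\varphi\bigl(\wt L,T\bigr)$ for the remaining rounds, if any.
\par
}
\rule{\linewidth}{.5pt}
\caption{\label{fig:strat} The adaptive strategy.}
\end{figure}

The next lemma bounds the regret in terms of a scale $q_\star$ that resolves the slope, and of a level $\kappa$ below which the stages are long enough to see it.

\begin{lemma}
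\label{lm:reg}
Let $f \in \cF_{L,M}$ with $L \geq \max\{\lambda,T^{-1/2}\}$. Let $q_\star \geq 14\rho$ be dyadic and let $\kappa \in [1,q_\star]$.
Assume that either $\kappa \leq m_0$, or every stage $k < \kappa$ satisfies
\begin{equation}
\label{eq:cond}
16\,q_\star^{d+2} \, k \log_2 (2q_\star/k) \leq \theta L^2 T\,.
\end{equation}
Then the strategy of Figure~\ref{fig:strat} satisfies
\[
\frac{\oR_T}{\varphi(L,T)} \lesssim \sqrt{\theta} + \frac{1}{\theta} \Bigl( \frac{\rho}{\kappa} \Bigr)^{d/(d+2)}
+ \ind_{\{\kappa < q_\star\}} \Bigl( \frac{q_\star}{m(L)} \Bigr)^{d/2} \sqrt{\log_2 \frac{2q_\star}{\kappa}}\,.
\]
\end{lemma}

\begin{proof}
Write $m = m(L)$ and $\varphi = \varphi(L,T)$. Gaps are nonnegative, so we may let the first phase run to its end and the second phase last $T$ rounds.
We also generate the independent outcomes of all stages, whether they are played or not. At stage $k$ and scale $q = 2^{j-1}k$, the accuracy in
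Lemma~\ref{lm:est} is
\[
h_{k,q} = \sqrt{\frac{jk\,q^d}{\theta T}}\,, \qquad \mbox{and we note that } jk \leq q\,.
\]

\emph{The estimate is not too large.} We have $q\,h_{k,q} \leq q^{(d+3)/2}/\sqrt{\theta T}$, and scale $q$ is used by at most $\log_2(2q)$ stages.
Lemmas~\ref{lm:approx} and~\ref{lm:est} give
\begin{equation}
\label{eq:over}
\E\bigl[\wt L\bigr] \leq L + \frac{2}{\sqrt{\theta T}} \sum_{q \ \mathrm{dyadic}} \frac{q^{(d+3)/2}\log_2(2q)}{(2q)^{d+5}} \lesssim \frac{L}{\sqrt{\theta}}\,.
\end{equation}
By Jensen's inequality, $\E[B] \lesssim \sqrt{\theta}\,\varphi$.
\smallskip

\emph{The estimate is not too small.} Suppose that a stage $k \leq q_\star$ satisfies~\eqref{eq:cond}. Then $q_\star h_{k,q_\star} \leq L/4$ and
$m(L/4) \geq q_\star$. Since $q_\star D^1_{q_\star} \geq L/2$, Lemma~\ref{lm:est} yields
\begin{equation}
\label{eq:under}
\P \Bigl( m\bigl(\wt L_k\bigr) < q_\star \Bigr) \leq \P \bigl( \wh L_k < L/4 \bigr) \leq \Bigl( \frac{k}{2q_\star} \Bigr)^3.
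\end{equation}
The event $m(\wt L) < \kappa$ is impossible if $\kappa \leq m_0$. Otherwise, it implies that the last stage played, $k$, satisfies
$k \leq m(\wt L_k) < \kappa$. In both cases,
\[
\E \left[ \frac{1}{m(\wt L)} \right] \leq \frac{1}{\kappa} + \sum_{k < \kappa} \frac{1}{k} \Bigl( \frac{k}{2q_\star} \Bigr)^3 \leq \frac{2}{\kappa}\,,
\]
the sum being over stages. We apply the second claim of Corollary~\ref{cor:ind} conditionally on the first phase, and then Jensen's inequality.
The regret of the second phase is $\lesssim \varphi \bigl( \sqrt{\theta} + \theta^{-1}(\rho/\kappa)^{d/(d+2)} \bigr)$.
\smallskip

\emph{The cost of exploration.} Call a stage weak if its stopping condition holds with probability less than $7/8$.
A weak stage is larger than $m_0$, and hence at least $\kappa$, by the assumption and~\eqref{eq:under}.
Let $k$ now be the smallest weak stage, or the largest stage if none is weak. The budgets double from one stage to the next, and each stage after $k$
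ends the phase with probability at least $7/8$. The expected length of the phase is therefore $\lesssim n_k$, and its regret is $\lesssim Vn_k$.

If no stage is weak, then $Vn_k \lesssim \theta \min\{1,L\}\,T^{(d+1)/(d+2)} \leq \theta\varphi$.
If $k \geq m$, then $Vn_k \leq \theta LT/m = \theta\varphi$. It remains to treat a weak stage with $\kappa \leq k < m$.

Put $q = \max\{k,q_\star\}$ and $h = h_{k,q}$. With probability at least $7/8$, we have $\wh L_k \geq V/4 - 5h$.
Indeed, by Lemma~\ref{lm:approx},
\begin{align*}
q\bigl(D_q^1 - h\bigr) &\geq L/4 \geq V/4 && \mbox{if } qh \leq L/4\,, \\
D_q^2 - h &\geq V/2 - L/q - h \geq V/2 - 5h && \mbox{if } qh > L/4\,,
\end{align*}
and we apply Lemma~\ref{lm:est} to the relevant family. The stopping condition holds when $\wh L_k \geq \sqrt{k^{d+2}/T}$.
As $k$ is weak, it follows that $V \leq 4\sqrt{k^{d+2}/T} + 20h$. Therefore
\[
Vn_k \leq 4\theta\sqrt{Tk^d} + 20\sqrt{\theta\,T q^d \log_2(2q/k)}\,.
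\]
The first term is at most $4\theta\varphi$. If $q = k$, the second is at most $20\sqrt{\theta}\,\varphi$. Otherwise $\kappa \leq k < q_\star = q$,
and the second term is at most $20\,\varphi\,(q_\star/m)^{d/2}\sqrt{\log_2(2q_\star/\kappa)}$.
\qed
\end{proof}

We can now state the main result. In its second part we use
\[
\oT_\lambda(L,M) = \min \bigl\{ \rho^{d+3}/L^2, \ \rho^{d+2}/\lambda^2 \bigr\}\,,
\]
which is equal to the horizon $T_\lambda(L,M)$ of~\eqref{eq:horizon} when $L^2 \leq \rho$.

\begin{theorem}
\label{th:main}
For every $\eta > 0$, there exist $\theta$ and $C$, depending only on $\eta$ and $d$, such that the following holds for all
$\lambda \in [0,1]$, all $L > 0$ with $L \geq \lambda$, and all $M \geq 0$. The strategy of Figure~\ref{fig:strat} satisfies
\begin{equation}
\label{eq:main1}
\sup_{\cF_{L,M}} \oR_T \leq \eta \, L^{d/(d+2)}\,T^{(d+1)/(d+2)} \qquad \mbox{whenever} \quad T \geq C\,T_\lambda(L,M)\,.
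\end{equation}
When restarted on periods of lengths $1,2,4,\ldots$, it does not need the horizon, and satisfies, for all $T \geq 1$,
\begin{equation}
\label{eq:main2}
\sup_{\cF_{L,M}} \oR_T \leq 3\eta\,\varphi(L,T) + C\,\varphi\bigl(L,\oT_\lambda(L,M)\bigr)\,.
\end{equation}
\end{theorem}

By Theorem~\ref{th:LB}, the condition on $T$ in~\eqref{eq:main1} is optimal up to the constant, in both regimes of~\eqref{eq:horizon}.
We do not claim that the last term of~\eqref{eq:main2} is optimal when $L^2 > \rho$.

\begin{remark}
For $\lambda = 1$, the same strategy is also efficient outside $\cF_{L,M}$. Only one stage is played, $B \geq \theta\,T^{(d+1)/(d+2)}$,
and~\eqref{eq:over} holds on all of $\cF_L$. The first claim of Corollary~\ref{cor:ind}, with $\alpha = 1$ and $r = L^{-1/(d+1)}T^{-1/(d+2)}$, then gives
$\sup_{\cF_L} \oR_T \lesssim \theta^{-1} L^{d/(d+1)}T^{(d+1)/(d+2)}$ for all $L \geq 1$.
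For $d=1$ this is the optimal adaptive rate of~\cite{KLSZ}, with no logarithmic factor.
\end{remark}

\begin{proof}[of Theorem~\ref{th:main}]
Let $C_0$ be the constant implicit in Lemma~\ref{lm:reg}. Choose $\theta \in (0,1]$ with $C_0\sqrt{\theta} \leq \eta/2$, and then $\Lambda \geq 14$ with
$C_0\,\theta^{-1}\Lambda^{-d/(d+2)} \leq \eta/2$. Let $q_\star$ be the dyadic number in $[\Lambda\rho,2\Lambda\rho)$.
We get $\oR_T \leq \eta\,\varphi(L,T)$ whenever the lemma applies with $\kappa = q_\star$.

We check this in three cases, for a large enough constant $C_1 \geq 16(2\Lambda)^{d+3}/\theta$. In each of them $L^2T \geq 1$.
\begin{itemize}
\item If $T \geq C_1\rho^{d+2}/\lambda^2$, then $m_0 \geq q_\star$.
\item If $T \geq C_1\rho^{d+3}/L^2$, then every stage $k < q_\star$ satisfies~\eqref{eq:cond}, because $k\log_2(2q_\star/k) \leq q_\star$.
\item Suppose that $v = L^2/\rho > 1$ and $T \geq C_1T_\lambda(L,M)$. With $\tau = T^{1/(d+2)}$, we have
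$\tau^{d+1} \geq \sqrt{C_1}\,\rho^{d+1}\ln(ev)/v$. Hence
\[
\tau \geq \rho/v \qquad \mbox{and} \qquad L^2T \geq \sqrt{C_1}\,\rho^{d+2}\,\tau\ln(ev)\,.
\]
Every stage satisfies $k \leq \tau$, so that
\[
k\log_2\frac{2q_\star}{k} = k\log_2\frac{2\tau}{k} + k\log_2\frac{q_\star}{\tau} \leq \tau\log_2(8\Lambda v)\,.
\]
Thus~\eqref{eq:cond} holds if $C_1$ is large enough in terms of $d$, $\theta$ and $\Lambda$.
\end{itemize}
This proves~\eqref{eq:main1}.
\medskip

For~\eqref{eq:main2}, write $\oT = \oT_\lambda(L,M)$. The first two cases give $\oR_T \leq \eta\,\varphi(L,T)$ for all $T \geq C_1\oT$.
Consider now a horizon for which $g = C_1\oT/T > 1$. There is a constant $A \geq 1$, depending only on $d$, such that
$y^{-1}\log_2(2y) \leq 1/g$ for all $y \geq A\,g^{1+1/(2d)}$. Set
\[
\kappa = \max \left\{ 1, \ \frac{q_\star}{A\,g^{1+1/(2d)}} \right\}.
\]
If $\oT = \rho^{d+2}/\lambda^2$, then $m(\lambda)^{d+2} \geq q_\star^{d+2}/g$, so that $\kappa \leq m_0$.
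If $\oT = \rho^{d+3}/L^2$, then $\theta L^2T \geq 16\,q_\star^{d+3}/g$, so that every stage $k < \kappa$ satisfies~\eqref{eq:cond}.
In both cases $L^2\oT \geq \rho^{d+2}$, and hence $\bigl(q_\star/m(L)\bigr)^{d+2} \leq g$. If $L^2T \geq 1$, Lemma~\ref{lm:reg} gives
\[
\oR_T \leq C_2\,\varphi(L,T)\,g^{(2d+1)/(2d+4)} = C_2\,\varphi\bigl(L,C_1\oT\bigr)\,g^{-1/(2d+4)}\,,
\]
where $C_2 \geq 1$ depends only on $\eta$ and $d$. The same bound holds if $L^2T < 1$, since then $\oR_T \leq LT \leq \varphi(L,T)$.

We sum these bounds over the periods, whose lengths are dyadic numbers at most $T$. The periods shorter than $C_1\oT$ give a geometric series,
bounded by $C\varphi(L,\oT)$. The others contribute at most $\eta\,\varphi(L,T)/(1-2^{-2/3}) \leq 3\eta\,\varphi(L,T)$.
\qed
\end{proof}

We deduce the optimal form of~\eqref{eq:BSY}, and its extension to all $L > 0$.

\begin{corollary}
\label{cor:add}
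Let $\beta_1 = d+1+\frac{d}{2d+4}$ and $\beta_0 = d+2-\frac{1}{d+2}$. For every $\eta > 0$ there is a constant $C$, depending only on $\eta$ and $d$, such that each
of the following guarantees is achieved, for all $M$ and $T$, by a strategy that knows none of $L$, $M$ and $T$:
\begin{align*}
\sup_{\cF_{L,M}} \oR_T &\leq \max \bigl\{ C\,(1+M/L)^{\beta_1}, \ \eta\,\varphi(L,T) \bigr\} && \mbox{for all } L \geq 1\,; \\
\sup_{\cF_{L,M}} \oR_T &\leq \max \bigl\{ C\,(1+M/L)^{\beta_0}/L, \ \eta\,\varphi(L,T) \bigr\} && \mbox{for all } L > 0\,.
\end{align*}
Neither exponent can be lowered, for any $C$ and $\eta$, even if $T$ is known.
\end{corollary}

\begin{proof}
Apply~\eqref{eq:main2} with $\eta/6$ in place of $\eta$, for $\lambda = 1$ and for $\lambda = 0$. We have $\varphi(L,\oT_0) = \rho^{\beta_0}/L$ and
\[
\varphi\bigl(L,\oT_1\bigr) = \rho^{d+1}L^{d/(d+2)} \min\bigl\{1,\rho/L^2\bigr\}^{(d+1)/(d+2)} \leq \rho^{\beta_1}\,,
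\]
with equality at $L = \sqrt{\rho}$.

For optimality, let $\rho \to \infty$ in Theorem~\ref{th:LB}, with $a = \max\{1,\eta\}$. Take $(\lambda,L) = (1,\sqrt{\rho})$ for the first guarantee
and $(\lambda,L) = (0,1)$ for the second. At the horizon of that theorem, $\varphi(L,T)$ is of order $\rho^{\beta_1}$ and $\rho^{\beta_0}$ respectively,
and $L'\varphi(L',T) \to \infty$. With a smaller exponent, the second term of the maximum would eventually dominate on both classes, which the theorem forbids.
\qed
\end{proof}

\subsection{Removing the assumption on the Hessians for a fixed environment}

The hard environments of Theorem~\ref{th:LB} change with $T$. For a fixed environment, the assumption on the Hessians can be dropped and the constant $9$
in~\eqref{eq:BSY} can be replaced by $0$. To do so, the first phase estimates the mass of the near-optimal arms instead of $L$.
The exponent of $T$ cannot be lowered, even for known $L$ and with constants depending on the environment~\cite{KSU19}.
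Instance-dependent bounds such as those of~\cite{KSU19,PP26} are better on benign environments, but they need $L$ and carry logarithmic factors.

\begin{theorem}
\label{th:point}
There is a strategy, depending only on $d$, such that $\oR_T = o\bigl(T^{(d+1)/(d+2)}\bigr)$ on every environment with a Lipschitz mean-payoff function.
\end{theorem}

\begin{proof}
Restarting on doubling periods preserves the claim, so we may assume that $T$ is known. Let $\tau = T^{1/(d+2)}$, $\gamma = \tau^{-1/4}$ and $n = \lceil T^{1/4} \rceil$.
Draw $n$ arms from $\pi$ and pull each of them $n$ times, at a cost $O(\sqrt{T})$. Let $\wh p \in [\gamma,2]$ be $\gamma$ plus the fraction of these arms whose
average reward is within $3\gamma$ of the best one. Then run $\mathrm{IND}(B,K)$ with
\[
B = \tau^{d+1} \big/ \sqrt{\wh p} \qquad \mbox{and} \qquad K = \bigl\lceil \gamma^3 B \bigr\rceil \geq \tau^{d+1/4}/2\,.
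\]

Since $n\gamma^2 \geq T^{1/12}$, Hoeffding's inequality shows that outside an event of probability $o(1/T)$, all the averages are $\gamma$--accurate and a fraction at least
$p(\gamma) - \gamma$ of the arms have gap at most $\gamma$. These arms are then all counted, so that $\wh p \geq p(\gamma)$.
The exceptional event contributes $o(1)$ to the regret.

Let $u_T = \gamma + p(\gamma) - p(0)$. Then $u_T \to 0$, and $u_T \leq 2\wh p$ outside the exceptional event. For large $T$ we have $K \leq 2\gamma^3B$.
Splitting the integral at $\Delta = \gamma$, we see that the last two terms in the first bound of Lemma~\ref{lm:ind} are
\[
\lesssim B\,u_T \lesssim \tau^{d+1}\sqrt{u_T} = o\bigl(\tau^{d+1}\bigr)\,.
\]

For the other terms, fix $\xi > 0$ and take $\eps = \xi/\tau$. If $f$ is $L$--Lipschitz and $T$ is large, then $p(\eps) \geq \bigl(\xi/(3L\tau)\bigr)^d$.
Hence $T\bigl(1-p(\eps)\bigr)^K \to 0$. Next,
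\[
\frac{T}{p(\eps)B} = \frac{\tau\sqrt{\wh p}}{p(\eps)}
\]
is $O(\tau)$ if $p(0) > 0$, and is $O\bigl(\tau^{d+1}\sqrt{\wh p}\,\bigr)$ in all cases.

We claim that $\E[\wh p\,] \to 0$ if $p(0) = 0$. Fix $\zeta > 0$. As $p(\zeta) > 0$, with probability tending to $1$ some arm of the first phase has gap at most $\zeta$,
and all counted arms have gap at most $\zeta + 5\gamma \leq 2\zeta$. So $\limsup \E[\wh p\,] \leq p(2\zeta)$, which tends to $0$ with $\zeta$.

All the terms are thus $o(\tau^{d+1})$ in expectation, except for $2T\eps = 2\xi\,\tau^{d+1}$. As $\xi$ is arbitrary, the theorem follows.
\qed
\end{proof}

\appendix

\section{Proof of Theorem~\ref{th:LB}}

\begin{proof}
We build two environments with Bernoulli rewards. The constant $c$ is chosen small in terms of $a$ and $d$, and then $C \geq 2$ is chosen large
in terms of $a$, $d$ and $c$.
\medskip

\emph{Parameters.} Set
\[
v = \max\{1, L^2/\rho\}\,, \qquad y = L/L'\,, \qquad \omega = \frac{d}{2(d+1)(d+2)}\,.
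\]
By distinguishing the cases $L^2 \leq \rho$ and $L^2 > \rho$, one checks that
\begin{equation}
\label{eq:par}
\sqrt{C} \leq y \leq \rho/\sqrt{C}\,, \qquad v \leq y\,, \qquad y^2 \leq \rho v\,,
\end{equation}
and that
\[
T_\lambda(L,M) = \frac{\rho^{d+2}}{L'^2} \left( \frac{\ln(ev)}{v} \right)^{\! (d+2)/(d+1)}.
\]
As $v \leq \rho$, this horizon is at least $\rho^{d(d+2)/(d+1)}$. For $C$ large, we can therefore write $T = \delta^{d+2}\,T_\lambda(L,M)$ with
$c \leq \delta^{d+2} \leq 2c$. Let $k = m(L')$ and $m = m(L)$. Then
\begin{equation}
\label{eq:km}
k = \delta\rho \left( \frac{\ln(ev)}{v} \right)^{\! 1/(d+1)} \qquad \mbox{and} \qquad m = k\,y^{2/(d+2)} \geq \delta\rho\,y^{2\omega}\,,
\end{equation}
where we used $v \leq y$. Finally, set
\[
z = 24\,a\,v^{\omega} \qquad \mbox{and} \qquad \eps = \frac{z\,\varphi(L,T)}{T} = \frac{zL}{m}\,.
\]

\emph{The environments.} Fix a smooth function $\psi \geq 0$ with maximum $1$ and compact support in $(0,1)^d$.
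Let $S = \max \|\nabla\psi\|_1 \geq 1$, and let $H$ bound its Hessians in the sense of Assumption~1.
For a cube $Q$, let $\psi_Q$ be the copy of $\psi$ rescaled to $Q$. If $Q$ has side $w$, the function $(Mw^2/H)\,\psi_Q$ has Hessians bounded by $M$
and Lipschitz constant exactly $MwS/H$. Define
\[
w_1 = \sqrt{\frac{2H\eps}{M}} \asymp \sqrt{\frac{z}{m\rho}}\,, \qquad
w_2 = \frac{HL}{SM} \asymp \frac{1}{\rho}\,, \qquad
h = \frac{Mw_2^2}{H} \asymp \frac{L}{\rho}\,.
\]
By~\eqref{eq:par} and~\eqref{eq:km}, we have $\eps/h \lesssim z\rho/m \lesssim a\,\delta^{-1}y^{-\omega}$ and $h/L' \lesssim y/\rho \leq C^{-1/2}$.
So for $C$ large,
\[
2\eps \leq h \leq \frac{L'}{8S} \qquad \mbox{and} \qquad w_1 \leq w_2 \leq \frac14\,.
\]

Fix also a smooth nondecreasing function $\sigma$, equal to $0$ on $[0,1/2]$ and to $1/8$ on $[3/4,1]$, with $\max \sigma' = 1$.
Put $M_0 = \max\{16H, \, \max|\sigma''|\}$; for $C$ large, $M_0L' \leq M$. Let $P_1 = [1/4,1/2]^d$ and $P_2 = [3/4,1]^d$.
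For open cubes $Q_i \subset P_i$ of sides $w_i$, to be chosen below, define
\[
f_0(x) = \frac12 + \eps\,\psi_{[0,1/4]^d}(x) - L'\sigma(x_1) \qquad \mbox{and} \qquad f_1 = f_0 + 2\eps\,\psi_{Q_1} - h\,\psi_{Q_2}\,.
\]
Both functions take values in $[1/4,3/4]$. At each point, at most one of the four nonconstant terms has nonzero derivatives.
Hence $f_0 \in \cF_{L',M_0L'}$ and $f_1 \in \cF_{L,M}$, the slope $L$ being attained in $Q_2$.
\medskip

\emph{Choice of the cubes.} Let $R_0, R_1$ be the regrets of a given strategy on these environments, and let $\P_0, \P_1$ be the laws of its history.
Assume that $R_0 \leq a\,\varphi(L',T)$, and recall that $\varphi(L',T) = \sqrt{Tk^d} = L'T/k$.

Under $f_0$, the gap is $\eps$ on $P_1$ and at least $L'/8$ on $P_2$. The expected numbers of pulls in these sets are thus at most $R_0/\eps$ and $8R_0/L'$.
Each $P_i$ contains at least $(8w_i)^{-d}$ disjoint open cubes of side $w_i$. We take for $Q_i$ the one least pulled in expectation under $f_0$.

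The divergence between Bernoulli laws with means $\mu,\mu' \in [1/4,3/4]$ is at most $\frac{16}{3}(\mu-\mu')^2$. The chain rule therefore gives
\[
\KL(\P_0,\P_1) \lesssim \eps\,w_1^d R_0 + \frac{h^2w_2^dR_0}{L'}
\lesssim a\,z^{1+d/2} \Bigl( \frac{k}{\rho} \Bigr)^{d/2} + a\,\frac{L^2T}{\rho^{d+2}\,k}\,.
\]
By~\eqref{eq:km} and the choice of $\omega$,
\[
z^{1+d/2} \Bigl( \frac{k}{\rho} \Bigr)^{d/2} = (24a)^{1+d/2}\,\delta^{d/2} \left( \frac{\ln(ev)}{\sqrt{v}} \right)^{\! d/(2d+2)} \leq 2\,(24a)^{1+d/2}\,\delta^{d/2}\,.
\]
Since $T = k^{d+2}/L'^2$, we also get from~\eqref{eq:par} and~\eqref{eq:km} that
\[
\frac{L^2T}{\rho^{d+2}\,k} = \frac{y^2}{\rho} \Bigl( \frac{k}{\rho} \Bigr)^{d+1} \leq \delta^{d+1}\ln(ev)\,.
\]
For $c$ small enough in terms of $a$ and $d$, it follows that $\KL(\P_0,\P_1) \leq 1 + \omega\ln v$.
\medskip

\emph{Conclusion.} Let $\mathcal{A}$ be the event that more than $T/2$ pulls fall in $P_1$. The gap is $\eps$ on $P_1$ under $f_0$,
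and at least $\eps$ outside $P_1$ under $f_1$. The Bretagnolle--Huber inequality~\cite[Theorem~14.2]{LS20} states that
$\P_0(\mathcal{A}) + \P_1(\mathcal{A}^c) \geq \frac12 e^{-\KL(\P_0,\P_1)}$. Hence
\[
R_0 + R_1 \geq \frac{\eps T}{4}\,e^{-\KL(\P_0,\P_1)} \geq \frac{z\,\varphi(L,T)}{4e\,v^{\omega}} = \frac{6a}{e}\,\varphi(L,T) > 2a\,\varphi(L,T)\,.
\]
As $R_0 \leq a\,\varphi(L',T) \leq a\,\varphi(L,T)$, we conclude that $R_1 > a\,\varphi(L,T)$.
\qed
\end{proof}

\end{document}
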